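\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\inte}{int}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Convex bodies with symmetric sections through one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all convex bodies in $\R^3$ whose plane sections through a single interior point have an axis of symmetry. There are three classes: bodies of revolution, ellipsoids, and bodies whose radial function is, on each of two opposite hemispheres, a function of one quadratic form. In the last class the axes can be taken through the given point. This proves the conjecture of Alfonseca, Cordier, Jer\'onimo-Castro and Morales-Amaya on Larman points in dimension three, the only dimension in which it can hold as stated. Nothing is assumed about smoothness, strict convexity, central symmetry or the position of the axes. The proof treats the sections as a symmetric solution of an evolution equation with a moving axis, and splits that equation according to parity.
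\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the restrictions that symmetry of plane sections places on a convex body $K\subset\R^3$, that is, a compact convex set with non-empty interior. We fix an interior point of $K$, take it as the origin, and write $K_u=K\cap u^\perp$ for $u\in S^2$. Following \cite{ACJM}, the origin is called a \emph{Larman point} of $K$ if for every $u$ there are a unit vector $e=e(u)\perp u$ and a number $a=a(u)$ such that $K_u$ is invariant under the reflection
\begin{equation}\label{eq:refl}
P\mapsto P-2(P\cdot e-a)e .
\end{equation}
We refer to the plane $\{P\cdot e=a\}$ as the \emph{mirror}, and to its trace on $u^\perp$ as the \emph{axis}. If one can take $a(u)=0$ for all $u$, the origin is a \emph{revolution point}. The axes need not be unique, and they are not assumed to depend continuously on $u$.

For central symmetry the corresponding theory is classical. Rogers \cite{Rogers} showed that a body whose sections through one point all have a centre has a centre itself. By the false centre theorem of Aitchison, Petty and Rogers \cite{APR}, extended by Larman \cite{Larman}, the body is an ellipsoid unless its centre is the given point.

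Axial symmetry is less rigid, since every section of a body of revolution has an axis, as does every section of an ellipsoid. K.~Bezdek conjectured that there are no other bodies \emph{all} of whose plane sections have an axis; see \cite{AZ,ABM}. The problem for the sections through one point was taken up by Montejano \cite{Montejano}, who proved that one of them must be a disc. Alfonseca, Cordier, Jer\'onimo-Castro and Morales-Amaya \cite{ACJM} then proposed the following counterpart of the false centre theorem: \emph{a convex body with a Larman point that is not a revolution point is an ellipsoid or a body of revolution.}

The results in this direction known to us all involve further hypotheses. In \cite{JMM} there is a whole line of revolution points. The paper \cite{ACJM} treats strictly convex, centrally symmetric bodies, with conditions on the position of the axes. Alfonseca and Zawalski \cite{AZ} assume that the axes pass through the given point and that the directions of reflection are parallel to a fixed plane, and Morales-Amaya \cite{Morales} also works with a parallelism condition. In \cite{ABM} the reflections of the sections extend to the body. For the related question of rotationally symmetric projections, see \cite{MRS}. We make no additional assumption, and obtain a complete classification.

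\begin{theorem}\label{T:main}
Let $K\subset\R^3$ be a convex body with the origin in its interior and with radial function $\rho$. The origin is a Larman point of $K$ if and only if one of the following holds.
\begin{itemize}
\item[(i)] $K$ is a body of revolution.
\item[(ii)] $K$ is an ellipsoid.
\item[(iii)] There are orthonormal coordinates, a number $0<\kappa<1$ and functions $F_+,F_-$ such that
\begin{equation}\label{eq:third}
\rho(\theta)=F_\pm(\kappa\theta_2^2+\theta_3^2)\qquad\text{for } \theta\in S^2,\quad \pm\theta_1\ge0 .
\end{equation}
\end{itemize}
In case {\rm(iii)} the origin is a revolution point.
\end{theorem}

In (i) and (ii) the origin may be any interior point. The bodies in (iii) need not be centrally symmetric; one of them is a ball with a single elliptic bump (Example~\ref{Ex:bump}). The last sentence of the theorem gives the conjecture.

\begin{corollary}\label{C:conj}
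A convex body in $\R^3$ with a Larman point that is not a revolution point is an ellipsoid or a body of revolution.
\end{corollary}

The conjecture is formulated in \cite{ACJM} for hyperplane sections in $\R^n$, $n\ge 3$. For $n\ge4$ it fails for an elementary reason, given in Remark~\ref{R:higher}.

Our method comes from evolution equations. Ehrnstr\"om, Holden and Raynaud \cite{EHR}, and Bruell, Ehrnstr\"om, Geyer and Pei \cite{BEGP}, study solutions that are symmetric about a moving axis at every instant. Such a solution also satisfies the reflected equation, so that the original equation breaks into two, and for a large class of equations the solution is forced to be steady. Here the normal $u$ acts as a two-dimensional time. The evolution equation says that a boundary point stays on the boundary when the plane turns about the line joining that point to the origin. Its odd part is a transport equation, according to which the profile of the section is steady, up to affine changes of variables, along a family of curves on $S^2$. Its even part is of Burgers type. The three classes in Theorem~\ref{T:main} arise from the three ways in which these equations can be compatible. Differentiating a family of sections with respect to the plane is in itself a known device; it is used for central symmetry by Solomon \cite{Solomon}, and for linearly equivalent sections by Ivanov, Mamaev and Nordskova \cite{IMN}.

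Section~\ref{S:eq} derives the two equations. In Section~\ref{S:local} we solve them for $u$ in a small open set. In Section~\ref{S:global} the local structure is continued to all sections, which proves Theorem~\ref{T:main}.

We write $g$ for the gauge of $K$, so that $K=\{g\le1\}$ and $\rho=1/g$ on $S^2$. Being convex, $g$ is differentiable almost everywhere, and $\nabla g$ is continuous on the set where it exists \cite[Thm 25.5]{Rock}. Beyond this we need only the theorems of Rademacher and Fubini to justify our differentiations. A \emph{cap} is a small open disc in $S^2$, and $\p K_u$ is the boundary of $K_u$ in $u^\perp$. Until the proof of Theorem~\ref{T:main}, the origin is assumed to be a Larman point.

\section{Symmetric families of sections}\label{S:eq}

\subsection{The moving axis}
Let $U$ be the open set of those $u$ for which $K_u$ is not a disc. Call $u$ \emph{regular} if $g$ is differentiable at almost every point of the unit circle of $u^\perp$. Almost every $u$ is regular.

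\begin{lemma}\label{L:axis}
Every non-empty open subset of $U$ contains a cap $\Omega$ on which $e$ and $a$ can be chosen Lipschitz, differentiable at all regular points, and with derivatives that are continuous on the set of regular points.
\end{lemma}

\begin{proof}
Near a given $u_0\in U$, identify $u^\perp$ with $\C$ by a smooth orthonormal frame, and let $\theta(\varphi,u)$ correspond to $e^{i\varphi}$. The moments
\[
\int_{K_u}z^j\bar z^l=\frac1{j+l+2}\int_0^{2\pi}e^{i(j-l)\varphi}\,g(\theta(\varphi,u))^{-j-l-2}\,d\varphi
\]
have the stated regularity, by dominated convergence. So do the centroid of $K_u$ and the moments $\mu_{jl}(u)$ about the centroid. Since $K_{u_0}$ is not a disc, $\mu_{jl}(u_0)\ne0$ for some $j>l$. An axis of $K_u$ passes through the centroid, and its direction $e^{i\varphi}$ makes $\mu_{jl}e^{-i(j-l)\varphi}$ real. Near $u_0$ this leaves $j-l$ candidate lines, each a smooth function of finitely many moments. The set of $u$ for which a given candidate is an axis is relatively closed. These finitely many sets cover a neighbourhood of $u_0$, so one of them contains a cap.
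\end{proof}

\subsection{The even and the odd equation}
Fix such a cap $\Omega$, and complete $e,u$ continuously to an orthonormal frame $e,f,u$. Let $\p_1$ and $\p_2$ denote differentiation in $u$ along the tangent vectors $e$ and $f$, and put
\[
\omega_i=\p_ie\cdot f,\qquad a_i=\p_ia,\qquad i=1,2 .
\]
These functions are bounded, and $\p_2e=\omega_2f$. A point $P\in u^\perp$ has coordinates $x=P\cdot e$ and $y=P\cdot f$. If $P$ is kept fixed while $u$ moves along the great circle $P^\perp$ with velocity $ye-xf$, then
\begin{equation}\label{eq:turn}
\dot x=y(y\omega_1-x\omega_2),\qquad \dot y=-x(y\omega_1-x\omega_2).
\end{equation}

On $K_u$ the coordinate $y$ ranges over an interval $[y_-(u),y_+(u)]$, where $y_-<0<y_+$ are Lipschitz. For $y_-<y<y_+$ the chord of $K_u$ at height $y$ has endpoints $x=a\pm w$, with $w=w(y,u)>0$. Its midpoint is interior to $K$, so by convexity the slope of $g$ along the chord at its endpoints is locally bounded away from zero. Hence $w$ is locally Lipschitz. We describe the section by the \emph{profile}
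\[
Z(y,u)=\tfrac12\,(w^2+y^2-a^2),
\]
and write $Z'=\p_yZ$. At both endpoints $P$ of the chord,
\begin{equation}\label{eq:ZP}
Z(y,u)=\tfrac12|P|^2-ax .
\end{equation}
The origin lies inside the chord at height zero, so that
\begin{equation}\label{eq:Zpos}
Z(0,u)>0 .
\end{equation}

\begin{lemma}\label{L:split}
For almost every $(y,u)$,
\begin{align}
y\,\p_1Z+(2Z-y^2)(\omega_2Z'-a_2)+a\omega_1y^2&=0,\label{eq:E1}\\
\p_2Z+(\omega_1y-2a\omega_2)Z'&=(a_1-a\omega_2)y-2aa_2 .\label{eq:E2}
\end{align}
\end{lemma}

\begin{proof}
Let $Z$, $e$ and $a$ be differentiable at $(y,u)$, and let $P$ be either endpoint of the chord. When the plane turns about $\R P$, the point $P$ remains on the boundary of the section, so \eqref{eq:ZP} persists. Differentiating it with the help of \eqref{eq:turn} gives
\[
x^2(\omega_2Z'-a_2)-x\big(\p_2Z+\omega_1yZ'-(a_1-a\omega_2)y\big)+y\,\p_1Z+a\omega_1y^2=0 .
\]
Substitute $x^2=2ax+2Z-y^2$. The resulting equation is affine in $x$, and it holds both for $x=a+w$ and for the reflected value $x=a-w$. Subtracting the two shows that the coefficient of $x$ vanishes, which is \eqref{eq:E2}. What remains is \eqref{eq:E1}.
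\end{proof}

\section{The local classification}\label{S:local}

We use the same letter for a real quadratic form, its bilinear form and its matrix. A form $Q$ is \emph{scalar} if it is a multiple of $|P|^2$. The vector $e$ is a \emph{principal direction} of $Q$ in $u^\perp$ if $Q(e,f)=0$.

\begin{theorem}\label{T:local}
Every non-empty open subset of $U$ contains a cap $\Omega$, with a continuous choice of axes, on which one of the following holds.
\begin{itemize}
\item[(a)] There is a quadric $\E=\{Q(P)-2b\cdot P=1\}$ such that each $\p K_u$ is an ellipse contained in $\E$.
\item[(b)] All mirrors contain one line $L$, and $0\notin L$.
\item[(c)] One has $a=0$, and $e$ is a principal direction of a fixed non-scalar form $Q$.
\end{itemize}
\end{theorem}

In all three cases $e$ is a principal direction of a non-scalar form. In (b) this form is $(k\cdot P)^2$, where $k$ is the direction of $L$. The forms in (a) and (c) will be produced by the following observation.

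\begin{lemma}\label{L:poly}
Let $h$ be a continuous function on $\bigcup_{u\in\Omega}u^\perp$. If $h$ is a quadratic (respectively linear) form on each of these planes, then it is the restriction of a quadratic (respectively linear) form on $\R^3$.
\end{lemma}

\begin{proof}
Three of the planes with independent normals are the coordinate planes of some basis, and there is a form that agrees with $h$ on all three. A plane containing no basis vector meets them in three distinct lines, so the form agrees with $h$ on that plane too. Such planes are dense.
\end{proof}

Let $\Omega$ be a cap as in Lemma~\ref{L:axis}. If $a\omega_2\ne0$ at some regular point, then on a smaller cap $a\omega_2$ has, almost everywhere, one sign and modulus bounded away from zero. Otherwise $a\omega_2=0$ almost everywhere. Then either $a\ne0$ and $\omega_2=0$ almost everywhere on a smaller cap, or $a$ vanishes identically. We prove Theorem~\ref{T:local} by showing that these three cases lead to (a), (b) and (c).

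\subsection{The elliptic case}
Assume that $a\omega_2$ has one sign and is bounded away from zero. We first show that \eqref{eq:E1} has no solutions with rational derivative other than the obvious ones. We then use \eqref{eq:E2} to prove that $Z'$ is rational.

\begin{lemma}\label{L:poles}
Let $\Omega'\subset\Omega$ be open and let $I_1$ be an interval. Suppose that for a dense set of $u\in\Omega'$ the function $Z'(\cdot,u)$ is, on $I_1$, a quotient of polynomials of degree at most $10$. Then for all $u\in\Omega'$ the function $Z(\cdot,u)$ is a polynomial of degree at most two on $I_1$.
\end{lemma}

\begin{proof}
For a polynomial $B$, the product $BZ'$ is a polynomial of degree at most $j$ exactly when
\begin{equation}\label{eq:weak}
\int BZ'\,\phi^{(j+1)}\,dy=0\qquad\text{for all }\phi\in C_c^\infty(I_1).
\end{equation}
This is a linear system for $B$ whose coefficients, after an integration by parts, are Lipschitz in $u$. The set of $u$ for which it has a non-zero solution of degree at most $l$ is therefore closed. It follows that $Z'=A/B$ in lowest terms, with $B$ monic, for every $u\in\Omega'$, and that $\deg A$ and $\deg B$ are bounded and lower semicontinuous.

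On a dense open set both degrees are thus locally constant. There $B$ is the unique monic solution of \eqref{eq:weak} of its degree, with $j=\deg A$. By Cramer's rule its coefficients are locally Lipschitz, and then so are those of $A$. On a smaller dense open set the number of distinct complex roots of $B$ is locally constant, and hence so are their multiplicities. A root of multiplicity $r$ is a simple root of $B^{(r-1)}$. The poles of $Z'$ and the coefficients of its partial fraction expansion are consequently locally Lipschitz in $u$.

Take $u$ in this set such that these quantities and the constant of integration in $Z$ are differentiable, $\omega_2\ne0$, and \eqref{eq:E1} holds for almost every $y$. Then \eqref{eq:E1} is an identity between analytic functions of $y$, and may be continued into the complex plane. As $y$ approaches radially a pole $y_0$ of $Z'$ of order $r$,
\[
|Z|\to\infty,\qquad |\omega_2Z'-a_2|\asymp|y-y_0|^{-r},\qquad \p_1Z=O(|y-y_0|^{-r}),
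\]
which contradicts \eqref{eq:E1}. So $Z$ is a polynomial, of degree $d$ say. If $d\ge3$, the middle term of \eqref{eq:E1} has degree $2d-1$, while the others have degree at most $d+1<2d-1$. Thus $d\le2$ for a dense set of $u$, and by continuity for all $u$.
\end{proof}

The next lemma is the main step of the paper.

\begin{lemma}\label{L:dep}
Let $u_0\in\Omega$, and let $I\subset(y_-(u_0),y_+(u_0))$ be a compact interval with $0$ in its interior. Then $1$, $y$, $Z'(y,u_0)$ and $yZ'(y,u_0)$ are linearly dependent in $L^\infty(I)$.
\end{lemma}

\begin{proof}
Suppose that they are independent. Choose $\phi_1,\dots,\phi_4\in C_c^\infty(\inte I)$ whose pairings with them form an invertible matrix. This matrix is continuous in $u$, so the four functions stay independent near $u_0$.

\emph{The steady profile.} The vector field $f$ is Lipschitz. Its flow, started from a smooth transversal arc through $u_0$, gives bi-Lipschitz coordinates $u(s,t)$ near $u_0=u(0,0)$, with $\p_tu=f$. Write $Z(y;s,t)=Z(y,u(s,t))$. For almost every $s$ we may integrate \eqref{eq:E2} along its characteristics, and obtain
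\begin{equation}\label{eq:steady}
Z(\lambda\eta+\mu;s,t)=Z(\eta;s,0)+\alpha\eta+\beta,\qquad \eta\in I .
\end{equation}
Here $\gamma=(\lambda,\mu,\alpha,\beta)$ equals $(1,0,0,0)$ at $t=0$ and solves
\begin{equation}\label{eq:ode}
\begin{aligned}
\dot\lambda&=\omega_1\lambda,&\qquad \dot\mu&=\omega_1\mu-2a\omega_2,\\
\dot\alpha&=(a_1-a\omega_2)\lambda,&\dot\beta&=(a_1-a\omega_2)\mu-2aa_2 .
\end{aligned}
\end{equation}
In particular $\gamma=(1,0,0,0)+O(t)$, uniformly in $s$.

Pair the difference of the two sides of \eqref{eq:steady} with $\phi_1,\dots,\phi_4$. This gives an equation $H(\gamma,s,t)=0$ in $\R^4$, where $H$ is smooth in $\gamma$, and $H$ and $\p_\gamma H$ are Lipschitz in $(s,t)$. By the choice of the $\phi_i$, the matrix $\p_\gamma H$ is invertible at the base point, so nearby $|\gamma-\tilde\gamma|\le C|H(\gamma,s,t)-H(\tilde\gamma,s,t)|$. Hence $\gamma$ extends to a Lipschitz function of $(s,t)$, and \eqref{eq:steady} holds for all small $s$ and $t$.

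\emph{A kernel of finite rank.} For fixed $s$ put $Z_0(\eta)=Z(\eta;s,0)$ and
\[
V=\spn\{1,\ \eta,\ Z_0',\ \eta Z_0',\ \p_sZ(\eta;s,0)\}\subset L^\infty(I).
\]
The space $V$ does not depend on $t$. What follows holds for almost every $s$ and, given $s$, for almost every $t$. Regard functions of $y$ as functions of $\eta$ through $y=\lambda\eta+\mu$. By \eqref{eq:steady} we have $Z'=(Z_0'+\alpha)/\lambda$. So $1,y,Z',yZ'$ lie in $V$, and by \eqref{eq:E2} so does $\p_2Z$. Differentiating \eqref{eq:steady} in $s$ shows that $\p_sZ\in V$. Since $\p_su$ has a non-zero component along $e$, we get $\p_1Z\in V$. Now \eqref{eq:E1} gives
\begin{equation}\label{eq:inV}
\frac{Z\,(\omega_2Z'-a_2)}{y}\in V .
\end{equation}

Set $\tau=-\mu/\lambda$ and $\zeta=-\alpha\tau-\beta$. From \eqref{eq:ode},
\[
\dot\tau=\frac{2a\omega_2}{\lambda},\qquad \dot\zeta=2aa_2-\alpha\dot\tau=\Big(\frac{\lambda a_2}{\omega_2}-\alpha\Big)\dot\tau .
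\]
By our assumption on $a\omega_2$, the map $t\mapsto\tau$ is bi-Lipschitz, and its range contains an interval $I_0\subset I$ around $0$ that is independent of $s$. We regard $\zeta$ as a Lipschitz function of $\tau\in I_0$. Then
\[
y=\lambda(\eta-\tau),\qquad Z=Z_0(\eta)-\zeta(\tau)+\alpha(\eta-\tau),\qquad
\omega_2Z'-a_2=\frac{\omega_2}{\lambda}\big(Z_0'(\eta)-\zeta'(\tau)\big),
\]
and \eqref{eq:inV} becomes
\begin{equation}\label{eq:Phi}
\Phi(\cdot,\tau)\in V\ \text{ for a.e. }\tau\in I_0,\qquad
\Phi(\eta,\tau)=\frac{(Z_0(\eta)-\zeta(\tau))(Z_0'(\eta)-\zeta'(\tau))}{\eta-\tau}.
\end{equation}
By \eqref{eq:Zpos} we have $Z_0(\tau)-\zeta(\tau)>0$. As $\Phi(\cdot,\tau)$ is bounded, it follows that $Z_0'(\eta)-\zeta'(\tau)=O(\eta-\tau)$, and so $Z_0'(\tau)=\zeta'(\tau)$. Therefore $Z_0-\zeta$ equals a constant $c>0$ on $I_0$.

\emph{Rationality.} For almost every $(\eta,\tau)\in I_0\times I_0$ we now have
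\[
\Phi(\eta,\tau)+\Phi(\tau,\eta)=2c\,\frac{Z_0'(\eta)-Z_0'(\tau)}{\eta-\tau}.
\]
The kernel $\Phi$ has rank at most $5$, so the difference quotient on the right has rank at most $10$. This forces $Z_0'$ to be rational, by an argument that goes back to L\"owner \cite{Loewner}. Namely, there are distinct $\tau_1,\dots,\tau_{11}$ and constants $c_j$, not all zero, with
\[
Z_0'(\eta)\sum_j\frac{c_j}{\eta-\tau_j}=\sum_j\frac{c_jZ_0'(\tau_j)}{\eta-\tau_j}\qquad\text{for a.e. }\eta\in I_0,
\]
so that $Z_0'$ is a quotient of polynomials of degree at most $10$ on $I_0$. By \eqref{eq:steady} the same is true of $Z'(\cdot;s,t)$ for small $t$, on a fixed smaller interval. Lemma~\ref{L:poles} now shows that $Z_0$, and with it $\zeta$, is a polynomial of degree at most two on $I_0$.

\emph{Conclusion.} Extend $\zeta$ to $I$ as a polynomial and put $W=Z_0-\zeta$. Then
\[
\Phi(\eta,\tau)-\frac{W(\eta)W'(\eta)}{\eta-\tau}\in\spn\{1,\eta,\eta^2,W,W',\eta W'\}.
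\]
By \eqref{eq:Phi}, the functions $WW'/(\eta-\tau)$ lie in one finite-dimensional space for infinitely many $\tau$. A linear relation among them says that $WW'$ times a non-zero rational function vanishes. Hence $WW'=0$ almost everywhere, and $W=c$ on all of $I$. So $Z_0$ is a polynomial of degree at most two on $I$, contrary to the independence of $1$, $\eta$ and $Z_0'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:local}, elliptic case]
By Lemma~\ref{L:dep}, each $Z'(\cdot,u)$ is a quotient of affine functions on $(y_-,y_+)$. By Lemma~\ref{L:poles}, $Z$ and $w^2=2Z-y^2+a^2$ are then polynomials in $y$ of degree at most two.

Let $e$ and $y_\pm$ be differentiable at $u$, with $\omega_2\ne0$, and let $P=xe+y_+f\in K_u$. As the plane turns about $\R P$, the inequality $P\cdot f\le y_+$ persists, and it is an equality at $u$. The derivatives of its two sides therefore agree, and \eqref{eq:turn} gives
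\[
\omega_2x^2-y_+\omega_1x=y_+\p_1y_+-x\,\p_2y_+ .
\]
This cannot hold for an interval of $x$, so $K_u$ has only one point at height $y_+$. The same is true at height $y_-$. Thus $w^2$ vanishes at $y_\pm$, and $\p K_u$ is an ellipse. By continuity this holds for every $u\in\Omega$.

An ellipse surrounding the origin has an equation $Q_u(P)-2b_u\cdot P=1$, and on its plane
\[
g(P)g(-P)=Q_u(P),\qquad g(-P)-g(P)=2b_u\cdot P .
\]
Lemma~\ref{L:poly}, applied to these two functions, gives (a).
\end{proof}

\subsection{The rotational case}
Assume next that $a\ne0$ on $\Omega$ and $\omega_2=0$ almost everywhere.

\begin{proof}[Proof of Theorem~\ref{T:local}, rotational case]
By \eqref{eq:E1} we have $(2Z-y^2)a_2=O(y)$, so $a_2=0$ by \eqref{eq:Zpos}. Also $\p_2e=\omega_2f=0$. In flow coordinates $u(s,t)$ for $f$, the mirror thus depends on $s$ only. Put $\ell_s(P)=P\cdot e(s)-a(s)$, and let $\sigma_s$ be the reflection of $\R^3$ in $\{\ell_s=0\}$. Each curve $t\mapsto u(s,t)$ is an arc of the great circle $e(s)^\perp$, so $e$ is not constant on any interval. After shrinking the range of $s$, we may assume that the affine functions $\ell_s$ span the same space $\mathcal L$ over every subinterval. If $\dim\mathcal L=2$, the mirrors contain a common line, which misses the origin because $a\ne0$. This is (b).

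Suppose that $\dim\mathcal L\ge3$. Let $u_0=u(s_0,t_0)$ be regular, and let $P\in\p K_{u_0}$ be a point with $y\ne0$ and $x\ne a$ at which $N=\nabla g(P)$ exists. If $A\in\p K$ is close to $P$ or to $\sigma_{s_0}P$, and $s$ is close to $s_0$, then $A$ and $e(s)$ span one of the planes $u(s,t)^\perp$, and hence $\sigma_sA\in\p K$. So for $s$ near $s_0$ the curve $r\mapsto\sigma_r\sigma_sP$ lies in $\p K$ and passes through $P$ at $r=s$. For almost every $s$ its velocity there is $2\ell_s(P)\dot e-2\dot\ell_s(P)e$, which gives
\[
\ell_s(P)\,\dot e\cdot N-\dot\ell_s(P)\,e\cdot N=0 .
\]
Thus $e(s)\cdot N/\ell_s(P)$ equals a constant $\nu$ near $s_0$. The non-zero functional $\ell\mapsto\nabla\ell\cdot N-\nu\,\ell(P)$ on the four-dimensional space of affine functions then annihilates $\mathcal L$.

It follows that $\dim\mathcal L=3$, and that this functional is independent of $P$ up to a factor. It is a multiple either of evaluation at a point $c$ or of differentiation along a vector $v$. Accordingly, $N$ is parallel to $P-c$ at almost every point of $\p K_{u_0}$, or to $v$ at almost every point. In the first case $|P-c|$ is constant on $\p K_{u_0}$, contrary to $u_0\in U$. In the second, $v\cdot P$ is constant on a curve surrounding the origin and hence zero, contrary to $N\cdot P=g(P)=1$.
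\end{proof}

\subsection{The central case}
Assume finally that $a=0$ on $\Omega$.

\begin{proof}[Proof of Theorem~\ref{T:local}, central case]
For unit vectors with $y>0$, symmetry allows us to write $\rho(xe+yf)=R(\eta,u)$, where $\eta=y^2$. Fix $u_0\in\Omega$. As $K_{u_0}$ is not a disc we may assume, after changing the sign of $f$ if necessary, that $R(\cdot,u_0)$ is non-constant on a compact interval $J\subset(0,1)$. By \eqref{eq:turn}, turning the plane about the unit vector gives
\begin{equation}\label{eq:Rturn}
y\big(\p_1R+2\omega_2(1-\eta)R'\big)-x\big(\p_2R+2\omega_1\eta R'\big)=0 ,
\end{equation}
where $R'=\p_\eta R$. This holds for both signs of $x$, so both brackets vanish almost everywhere.

These are transport equations with velocities affine in $\eta$. Integrating them along almost every geodesic ray from $u_0$, we find
\begin{equation}\label{eq:Rsteady}
R(\lambda\eta+\mu,u)=R(\eta,u_0),\qquad\eta\in J,
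\end{equation}
with $(\lambda,\mu)=(1,0)+O(|u-u_0|)$. The functions $R'(\eta,u_0)$ and $\eta R'(\eta,u_0)$ are independent on $J$. Pairing \eqref{eq:Rsteady} with two test functions shows, exactly as for \eqref{eq:steady}, that $\lambda$ and $\mu$ extend to Lipschitz functions on a cap around $u_0$, which we again call $\Omega$.

Differentiate \eqref{eq:Rsteady} in $u$ and compare with the transport equations. For almost every $u$ this yields
\[
\p_1(\lambda\eta+\mu)=2\omega_2(1-\lambda\eta-\mu),\qquad \p_2(\lambda\eta+\mu)=2\omega_1(\lambda\eta+\mu)
\]
on a set of $\eta$ of positive measure, and hence for all $\eta$. Consequently \eqref{eq:Rturn} is also satisfied by $(\eta-\mu)/\lambda$ in place of $R$, now on the whole unit circle of $u^\perp$. This means that
\[
h(P)=\frac{(P\cdot f(u))^2-\mu(u)|P|^2}{\lambda(u)},\qquad u\in P^\perp\cap\Omega,
\]
does not depend on $u$, first for almost every $P$ and then, by continuity, for every $P$. By Lemma~\ref{L:poly}, $h$ is a quadratic form $Q$. It satisfies $Q(e,f)=0$ and $Q(e)\ne Q(f)$, which is (c).
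\end{proof}

\section{The global classification}\label{S:global}

Theorem~\ref{T:local} describes $\p K$ only in a thin band. As $K$ is not assumed to be analytic, the passage to the whole surface needs a separate argument.

\subsection{Three models}
Write $Q\sim Q'$ if $Q'=cQ+c'|\cdot|^2$ with real $c\ne0$ and $c'$. For a non-scalar form $Q$, call $u$ \emph{singular} if the restriction of $Q$ to $u^\perp$ is scalar. Up to sign there are at most two singular $u$. A \emph{model} is one of the following sets of data. Each comes with a form $Q$, and with a set $G$ that is closed in the set of non-singular $u$.

\begin{itemize}
\item[(E)] A quadric $\E=\{Q(P)-2b\cdot P=1\}$, where $b\ne0$ and $Q$ has three distinct eigenvalues. Here $u\in G$ means that $\p K_u\subset\E$.
\item[(R)] A line $L=c_0+\R k$ with $0\notin L$, and $Q(P)=(k\cdot P)^2$. The \emph{model reflection} of $u^\perp$ is the one whose mirror contains $L$. Here $u\in G$ means that it preserves $K_u$.
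\item[(C)] A non-scalar form $Q$. The \emph{model reflections} of $u^\perp$ are the two linear reflections that preserve $Q$. Here $u\in G$ means that at least one of them preserves $K_u$.
\end{itemize}

Apart from singular points, each cap in Theorem~\ref{T:local} lies in the set $G$ of some model. Indeed, (b) gives (R) and (c) gives (C). In case (a) we get (C) if $b=0$. If $Q$ has a double eigenvalue, then that eigenvalue is positive and $\E$ is a surface of revolution, so we get (C) or (R) according as its axis contains the origin or not. Otherwise we get (E).

In the models (R) and (C) we use a map $\pi\colon\R^3\to\R^2$ and a vector field $\xi$:
\begin{align*}
\text{(R)}\quad&\pi(P)=(k\cdot P,\,|P-c_0|^2), &\xi(P)&=k\times(P-c_0);\\
\text{(C)}\quad&\pi(P)=(Q(P),\,|P|^2), &\xi(P)&=P\times QP .
\end{align*}
Where $\xi\ne0$, the map $\pi$ is a submersion, and its fibres are locally the trajectories of $\xi$. The model reflections preserve $\pi$. Conversely, suppose that $\pi(A)=\pi(B)$ and that $A,B$ span $u^\perp$, with $u$ non-singular. Then the reflection of $u^\perp$ exchanging $A$ and $B$ is a model reflection, and in (C) the other one is its negative. If $u\in G$, we therefore have
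\begin{equation}\label{eq:pair}
\begin{aligned}
&A\in\p K\iff B\in\p K&&\text{in (R)},\\
&\{g(A),g(-A)\}=\{g(B),g(-B)\}&&\text{in (C)}.
\end{aligned}
\end{equation}

Call $P\in\p K$ \emph{invariant} if, in some neighbourhood of $P$, every arc of a trajectory of $\xi$ that meets $\p K$ lies in $\p K$. Such points form an open subset of $\p K$. In the coordinates $x,y$ associated with a model reflection $\sigma_u$, call the four points of $\p K_u$ with $x=a$ or $y=0$ \emph{exceptional}. If $P\in\p K_u$ is not exceptional, then $P$ and $\sigma_uP$ span $u^\perp$, and $\xi$ is transversal to $u^\perp$ at both.

\begin{lemma}\label{L:inv}
In the models {\rm(R)} and {\rm(C)}, if $u\in\inte G$, then every non-exceptional point $P$ of $\p K_u$ is invariant.
\end{lemma}

\begin{proof}
Let $A$ and $B$ lie on one short trajectory arc near $P$. Since $\pi$ is a submersion at $\sigma_uP$, there is a point $A'$ near $\sigma_uP$ with $\pi(A')=\pi(A)=\pi(B)$. The planes spanned by $A,A'$ and by $B,A'$ have normals close to $u$, and hence in $G$. So \eqref{eq:pair} holds for both pairs, and therefore for $A$ and $B$. In (R) this is the claim. In (C) it shows that $g$ takes at most two values on the arc, and so is constant there.
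\end{proof}

To compare different models we need one more fact.

\begin{lemma}\label{L:angle}
Let $Q,Q'$ be non-scalar forms. If, for $u$ in a cap, a principal direction of $Q$ and a principal direction of $Q'$ make a constant angle, then $Q\sim Q'$.
\end{lemma}

\begin{proof}
Let $e$ be the principal direction of $Q$, and put $v=e+i\,u\times e$. The point $[v]\in\C P^2$ depends only on $u$, and $u\mapsto[v]$ is a homeomorphism of $S^2$ onto the conic $v\cdot v=0$. By hypothesis $Q(v)$ is real, and so is $Q'(v)$ after multiplication by a fixed complex number of modulus one. The rational function $Q'/Q$ on the conic thus maps an open set into a real line, and must be a constant $c$. Hence $Q'=cQ+c'|\cdot|^2$. Since both forms are real and non-scalar, $c$ and $c'$ are real and $c\neq0$.
\end{proof}

\subsection{Continuation}

\begin{proposition}\label{P:cont}
Fix a model. If $D\subset G$ is a cap and $u_1\in\p D\cap U$ is non-singular, then $u_1\in\inte G$.
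\end{proposition}

\begin{proof}
We have $u_1\in G$. For all but two points $P\in\p K_{u_1}$, the great circle $P^\perp$ crosses $\p D$ transversally at $u_1$, so that
\begin{equation}\label{eq:enter}
P\in\p K_u\quad\text{for some $u\in D$ arbitrarily close to $u_1$.}
\end{equation}
Suppose that $u_1\notin\inte G$. Then there are caps $\Omega$ as in Theorem~\ref{T:local} that are disjoint from $G$ and arbitrarily close to $u_1$. We show that this is impossible.

\emph{The model} (E). A point satisfying \eqref{eq:enter} has a neighbourhood in $\p K$ that is contained in $\E$. So for $u$ near $u_1$, more than half of the length of $\p K_u$ lies on the non-circular ellipse $\E\cap u^\perp$. Any reflection preserving $K_u$ then maps infinitely many points of this ellipse into the ellipse, and hence preserves it. Thus on $\Omega$ the vector $e$ is a principal direction of $Q$, and $a=b\cdot e/Q(e)$.

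In case (a) of Theorem~\ref{T:local}, $\p K_u$ is an ellipse sharing an arc with $\E$, so $u\in G$. In case (b), $e$ is a principal direction of $(k\cdot P)^2$. In case (c) we have $b\cdot e=0$, so $e$ is a principal direction of $(b\cdot P)^2$. In the last two cases Lemma~\ref{L:angle} shows that $Q$ has a double eigenvalue. Each case gives a contradiction.

\emph{The models} (R) \emph{and} (C). Near $u_1$ choose model reflections $\sigma_u$ continuously, with $\sigma_{u_1}K_{u_1}=K_{u_1}$. Since $K_{u_1}$ is not a disc, its symmetry group has finite order $n$. Let $T\subset\p K_{u_1}$ be a finite set, invariant under this group, that contains the exceptional points and the two points excluded in \eqref{eq:enter}. By Lemma~\ref{L:inv}, all points of $\p K_{u_1}\setminus T$ are invariant.

We first show that each $P\in\p K_{u_1}\setminus T$ has a neighbourhood $O$ such that
\begin{equation}\label{eq:mostly}
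\sigma_u(\p K_u\cap O)\subset\p K_u\qquad\text{for all $u$ near $u_1$.}
\end{equation}
Given $A\in\p K_u$ near $P$, follow the trajectory of $\xi$ to a nearby point $A_1\in u_1^\perp$. Then $A_1\in\p K$, and so $\sigma_{u_1}A_1\in\p K$. The points $\sigma_{u_1}A_1$ and $\sigma_uA$ have the same image under $\pi$, and both are close to the invariant point $\sigma_{u_1}P$. Hence $\sigma_uA\in\p K$.

Next we claim that, for $u$ near $u_1$ and every reflection $\sigma'$ preserving $K_u$,
\begin{equation}\label{eq:order}
(\sigma'\sigma_u)^n=\mathrm{id}.
\end{equation}
Otherwise there are $u_j\to u_1$ and $\sigma_j'$ with $h_j=(\sigma'_j\sigma_{u_j})^n\ne\mathrm{id}$. Identify the planes by rotations tending to the identity. Along a subsequence $\sigma_j'$ converges to a symmetry of $K_{u_1}$, so $h_j\to\mathrm{id}$. We may write $h_j=\exp(\varepsilon_jX_j)$, where $\varepsilon_j\downarrow0$ and the planar Killing fields $X_j$ converge to some $X\ne0$. By \eqref{eq:mostly} and the invariance of $T$, every $P\in\p K_{u_1}\setminus T$ has a neighbourhood in which $h_j$ maps points of $\p K_{u_j}$ to $\p K_{u_j}$, for all large $j$. Iterating $h_j$ and passing to the limit, we get $\exp(tX)P\in\p K_{u_1}$ for small $t\ge0$. So $X$ is tangent to $\p K_{u_1}$ almost everywhere. If $X$ generates rotations, the curve is a circle, and if it generates translations, the curve lies in a line. Both are impossible, which proves \eqref{eq:order}.

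Now let $\sigma_u'$, $u\in\Omega$, be the symmetries given by Theorem~\ref{T:local}. In case (a), \eqref{eq:mostly} shows that $\sigma_u$ preserves the ellipse $\p K_u$, so $u\in G$, a contradiction. In cases (b) and (c), the $\sigma'_u$ are the reflections of a second model, of type (R) or (C), with form $Q'$. As $u\notin G$ we have $\sigma_u'\ne\sigma_u$. By \eqref{eq:order} the two axes are then not parallel, and their angle is a multiple of $\pi/n$. By continuity the angle is constant, and Lemma~\ref{L:angle} gives $Q\sim Q'$.

If both models are of type (C), then $\sigma_u'$ is a reflection of the first model, and $u\in G$. If both are of type (R), their lines are parallel, and so are the two axes. There remains the case of one model of each type. Let $L=c_0+\R k$ be the line in question. Both forms are equivalent to $(k\cdot P)^2$, so the two vector fields are $k\times(P-c_0)$ and a non-zero multiple of $(k\cdot P)\,k\times P$. The direction $k$ is determined by the first model, and it is not parallel to the non-singular vector $u_1$. Hence $k\cdot P$ is non-constant on some closed arc of $\p K_{u_1}\setminus T$. If $\Omega$ is close enough to $u_1$, each $\p K_u$ with $u\in\Omega$ therefore contains an arc $\Gamma$ on which $k\cdot P$ is non-constant and whose points are invariant for the first model.

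Choose $u\in\Omega$ regular, with $L\not\subset u^\perp$. By Lemma~\ref{L:inv}, all but four points of $\Gamma$ are invariant for the second model as well. At almost every $P\in\Gamma$, the gradient $\nabla g(P)$ is thus orthogonal to the independent vectors $k\times P$ and $k\times(P-c_0)$, and so is parallel to $k$. But then $k\cdot P$ is constant on $\Gamma$. This contradiction completes the proof.
\end{proof}

The continuation stops at circular sections, and these are controlled by the next lemma.

\begin{lemma}\label{L:discs}
The image of $U$ in $\R P^2$ is connected. Moreover, either $U$ is dense, or the boundaries of all circular sections $K_u$ lie on one sphere $\Sigma$ surrounding the origin.
\end{lemma}

\begin{proof}
If the normals of the circular sections lie on one great circle, then $U$ contains the complement of a line in $\R P^2$, and is dense and connected. Otherwise three of these normals are independent. On a circular section with equation $|P|^2-2c_u\cdot P=d_u$,
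\[
\rho(\theta)\rho(-\theta)=d_u,\qquad\rho(\theta)-\rho(-\theta)=2c_u\cdot\theta .
\]
Any two of the planes share a line, so $d_u=d$ does not depend on $u$. There is a vector $c$ such that $\rho(\theta)-\rho(-\theta)=2c\cdot\theta$ on the three chosen planes. Any other plane meets their union in at least two lines, so the same identity holds on every circular section. All the circles therefore lie on $\Sigma=\{|P|^2-2c\cdot P=d\}$. Hence $U$ is the union of the great circles $P^\perp$ with $P\in\p K\setminus\Sigma$, and any two of these meet.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let the origin be a Larman point. If $U$ is empty, $K$ is a ball by Lemma~\ref{L:discs}. Otherwise Theorem~\ref{T:local} provides a model for which $\inte G$ meets $U$. Let $U^*$ be the set of non-singular points of $U$. Its image in $\R P^2$ is connected, and $G=-G$. If $U^*\not\subset\inte G$, then $\inte G$ has a boundary point in $U^*$. Take a point of $\inte G$ very close to it. The largest cap in $\inte G$ centred there has a boundary point in $U^*\setminus\inte G$, contrary to Proposition~\ref{P:cont}. Thus $U^*\subset\inte G$.

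We claim that $G$ contains every non-singular $u$. This is clear if $U$ is dense. If not, the sections belonging to some cap are discs, and their boundaries fill an open band of $\p K$ lying on $\Sigma$. Every curve $\p K_u$ with $u\in U^*$ has an arc in this band. In the model (E), an open piece of $\Sigma$ would then lie on $\E$, which is impossible. In (R) and (C), Lemma~\ref{L:inv} shows that $\xi$ is tangent to $\Sigma$ on an open piece, and hence everywhere. Let $c$ be the centre of $\Sigma$. In (R), tangency means that $c\in L$. In (C) it means that $\det(P,QP,c)=0$ for all $P$, so that $c=0$ or $Q\sim(c\cdot P)^2$. In each case there is, for every non-singular $u$, a model reflection whose mirror contains $c$. This reflection preserves $\Sigma\cap u^\perp$, and the claim follows.

In the model (E) we now have $\p K\subset\E$, so $K$ is an ellipsoid.

In the model (R), let $A\in\p K$ satisfy $k\cdot A\ne0$, and let $B\ne A$ be obtained from $A$ by a rotation about $L$. Then $A$ and $B$ span a plane with non-singular normal, and $B\in\p K$ by \eqref{eq:pair}. Such points $A$ are dense in $\p K$, so $K$ is a body of revolution.

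In the model (C), write $Q=q_1\theta_1^2+q_2\theta_2^2+q_3\theta_3^2$ with $q_1\le q_2\le q_3$. For $q\in(q_1,q_3)\setminus\{q_2\}$, the level set $\{Q=q\}\subset S^2$ consists of two antipodal ovals. They are separated by $\{\theta_1=0\}$ if $q<q_2$, and by $\{\theta_3=0\}$ if $q>q_2$. On a great circle with singular normal one has $Q=q_2$, so \eqref{eq:pair} applies to any two independent points of the level set. Hence $\rho$ takes at most two values on it, and is constant on each oval.

The values on the two ovals cannot differ both at a level below $q_2$ and at a level above $q_2$, for then neither model reflection would preserve the section $\{\theta_2=0\}$. Replacing $Q$ by $-Q$ and relabelling if necessary, we may assume that they agree at all levels above $q_2$. Passing to an equivalent form, we may also take $Q=\kappa\theta_2^2+\theta_3^2$ with $0\le\kappa\le1$. If $\kappa$ is $0$ or $1$, then $\rho$ depends only on $\theta_3$ or only on $\theta_1$, and $K$ is a body of revolution. If $0<\kappa<1$, then on each hemisphere $\pm\theta_1\ge0$ the function $\rho$ depends only on $Q$ away from the three critical levels, and by continuity at those levels too. This is \eqref{eq:third}.

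We turn to the converse. The sections of an ellipsoid are ellipses. A section of a body of revolution is symmetric in a plane that contains the axis of revolution and is perpendicular to the section. Finally, assume \eqref{eq:third} and put $Q=\kappa\theta_2^2+\theta_3^2$. On the circle $\{\theta_1=0\}$ the range of $Q$ is $[\kappa,1]$, so $F_+=F_-$ on that interval. Let $\theta^*$ minimise $Q$ on a given great circle, and let $\theta,\theta'$ be points of this circle that are mirror images in the line $\R\theta^*$. Then $Q(\theta)=Q(\theta')$, and the two points are joined by an arc on which $Q\le Q(\theta)$. If they lie in the same closed hemisphere, $\rho(\theta)=\rho(\theta')$. If not, the arc meets $\{\theta_1=0\}$, so $Q(\theta)\ge\kappa$ and again $\rho(\theta)=\rho(\theta')$. Thus $\R\theta^*$ is an axis of the section, and the origin is a revolution point.
\end{proof}

\begin{example}[A ball with an elliptic bump]\label{Ex:bump}
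Let $0<\kappa<1$, and let $\psi$ be a smooth function on $[0,1]$ that is positive on $[0,\kappa/2)$ and zero elsewhere. Put
\[
\rho(\theta)=1+\varepsilon\psi(\kappa\theta_2^2+\theta_3^2)\quad\text{for }\theta_1\ge0,\qquad \rho(\theta)=1\quad\text{for }\theta_1\le0 .
\]
For small $\varepsilon>0$ this defines a smooth convex body of positive curvature, and the origin is a revolution point. Every isometry of the body preserves the unit sphere and the non-circular base of the bump. So the body is neither centrally symmetric nor a body of revolution. In particular, revolution points cannot be admitted in Corollary~\ref{C:conj}, even for bodies without a centre.
\end{example}

\begin{remark}\label{R:higher}
Let $n\ge4$ and $K=B\times\Delta\subset\R^2\times\R^{n-2}$, where $B$ is the unit disc and $\Delta$ is a simplex without symmetries. Every hyperplane is parallel to some unit vector $e\in\R^2\times\{0\}$, and the reflection in $e^\perp$ preserves both the hyperplane and $K$. So every interior point is a Larman point. For $q\in\inte\Delta$ the point $(\tfrac12,0,q)$ is not a revolution point, because the section $\{x_2=0\}$ is the prism $[-1,1]\times\Delta$, whose only mirror is $\{x_1=0\}$. The body $K$ is neither an ellipsoid nor a body of revolution about a line. Hence the conjecture of \cite{ACJM} is true exactly when $n=3$.
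\end{remark}

\end{document}
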